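\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tn}{\tilde\nu}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Resonances at a conical intersection]
{An elementary proof of the quantization condition for resonances
at a conical intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bohr-Sommerfeld type quantization condition of
Fujii\'e, Lasser and N\'ed\'elec for a two-level Schr\"odinger operator with a
conical intersection. A parity symmetry of the radial system turns the boundary
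condition at its singular point into a relation between values at two regular
points. This relation is evaluated by one Neumann series and Laplace's method.
The error term improves from $o(1)$ to $O(h|\ln h|)$. We also deduce the lattice
of resonances, with one sign corrected.
\end{abstract}
\maketitle

\section{Introduction}

We consider, in the limit $h\to0$, the resonances of the operator
\[
P=-h^2\Delta_x+V(x),\qquad
V(x)=\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix},\qquad x\in\R^2 .
\]
The eigenvalues $\pm|x|$ of $V(x)$ meet at the origin, and $P$ is the standard
model for a codimension two crossing of electronic levels in the
Born-Oppenheimer approximation \cite{Ha}. By a resonance of $P$ one means an
eigenvalue of
\[
P_\theta=-e^{-2i\theta}h^2\Delta+e^{i\theta}V(x),\qquad 0<\theta<\pi/3,
\]
on the domain $\{U\in H^2(\R^2,\C^2);\ |x|U\in L^2\}$.

The existence of resonances is due to N\'ed\'elec \cite{Ne}, who separated
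variables in momentum space. For each angular momentum
$\tn\in\N-\frac12=\{\frac12,\frac32,\dots\}$ this leads to the equation
\begin{equation}\label{radial}
P_\nu w=Ew,\qquad
P_\nu=\begin{pmatrix}r^2-hD_r&\nu/r\\ \nu/r&r^2+hD_r\end{pmatrix},\qquad
\nu=\tn h,\quad D_r=-i\partial_r,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
\lim_{r\to0+}w(r)=0,\qquad
r^2w(e^{-i\theta}r),\ w'(e^{-i\theta}r)\in L^2(]1,\infty[,\C^2)
\ \text{ for some }\theta\in\,]0,\tfrac\pi3[ .
\end{equation}
We call $E$ a \emph{$\tn$-resonance} if \eqref{radial}, \eqref{bc} has a
non-trivial solution.

For $E>0$ and small $h$, let $r_0<r_1$ be the two solutions of $r(E-r^2)=\nu$ in
$]0,\sqrt E[$. The action between these turning points is
\[
S_{01}(E,h)=\int_{r_0}^{r_1}\frac{\sqrt{\nu^2-r^2(E-r^2)^2}}{r}\,dr ,
\]
with the square root in $i\R^+$, as in \cite[\S4]{FLN}. We shall see that it
continues analytically to complex $E$ near any $E_0>0$, and that
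\begin{equation}\label{action}
S_{01}(E,h)=\tfrac23\,iE^{3/2}-\tfrac\pi2\,i\tn h+O(h^2|\ln h|).
\end{equation}
Our aim is a simple proof of the following theorem. With $\delta=o(1)$, it is the
main result of Fujii\'e, Lasser and N\'ed\'elec \cite[Theorem 1.2]{FLN}.

\begin{thm}\label{main1}
Fix $E_0>0$ and $\tn\in\N-\frac12$. There are $\epsilon,h_0>0$ and a function
$\delta(E,h)$, defined for $|E-E_0|<\epsilon$, $0<h<h_0$, holomorphic in $E$ and
uniformly $O(h|\ln h|)$, such that $E$ is a $\tn$-resonance if and only if
\begin{equation}\label{BS}
\sqrt{\frac{\pi h}2}\,\tn\,e^{-i\pi/4}\,E^{-3/4}\,e^{2S_{01}(E,h)/h}+1=\delta(E,h).
\end{equation}
\end{thm}

The solutions of \eqref{BS} are best described in the variable $E^{3/2}$. For
$k\in\N$ put
\[
\lambda_{k\tn}=\frac{3\pi}{16}(8k+4\tn+5),\qquad
\Lambda_{k\tn}(h)=\lambda_{k\tn}h-\frac{3i}8
\Big(h\ln\frac1h-h\ln\frac{\pi\tn^2}{2\lambda_{k\tn}h}\Big).
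\]

\begin{thm}\label{main2}
Fix $0<a<b$ and $N\in\N$. There are $C,h_0>0$ such that the following holds for
$0<h<h_0$ and $\tn\le N$. Whenever $a<\lambda_{k\tn}h<b$, the operator $P$ has a
resonance $E$ with
\begin{equation}\label{lattice}
|E^{3/2}-\Lambda_{k\tn}(h)|\le Ch^2|\ln h| .
\end{equation}
Conversely, every $\tn$-resonance with $|\arg E|<\pi/18$ and
$a<\re E^{3/2}<b$ satisfies \eqref{lattice} for some $k$.
\end{thm}

\begin{rem}
Apart from the better error terms and the converse, these statements differ from
those of \cite{FLN} in two places. (We always refer to the arXiv version of 2005.)

(i) There, the second term of \eqref{action} has a plus sign, and accordingly the
lattice in \cite[Theorem 1.3]{FLN} has $-4\tn$ in place of $+4\tn$. The plus sign
cannot be right, since
$|S_{01}|<\int_0^{\sqrt E}(E-r^2)\,dr=\frac23E^{3/2}$ for $E>0$. Condition
\eqref{BS} is unaffected, but each row of the lattice moves by half its spacing.
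By the converse in Theorem \ref{main2}, the points defined with $-4\tn$ are not
within $o(h)$ of $E^{3/2}$ for any resonance $E$ of bounded angular momentum.

(ii) There, the $L^2$ conditions in \eqref{bc} are written on all of $\R^+$.
Solutions vanishing at $0$ behave like $r^{\tn}$, so this is equivalent for
$\tn\ge\frac32$. For $\tn=\frac12$ the derivative is not square integrable at $0$,
and the condition has to be read at infinity, as we do.
\end{rem}

The proof in \cite{FLN}, the only earlier one known to us, follows a solution
from $0$ to $\infty$. It develops the exact WKB method of \cite{GG} for systems,
makes a Langer type analysis \cite{FR} at the origin, where $r_0$ runs into the
singularity, and uses a microlocal normal form at $\sqrt E$, where two turning
points merge. The pieces are joined by three transfer matrices.

The present proof needs no asymptotics near the origin. By parity, the solution
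which vanishes at $0$ satisfies an exact linear relation between its values at
$\pm i\sqrt E$, and it suffices to test the solution which decays at infinity
against this relation. This can be done along straight lines through $\sqrt E$
which avoid the origin. On these lines the coupling $\nu/r$ is a small
perturbation, so turning points play no role. The prefactor in \eqref{BS} is a
Gaussian integral.

The ingredients have precedents. Rotation symmetries in the complex plane go back
to Sibuya \cite{Si}, and Dorey and Tateo \cite[(2.17)]{DT} use the fact that the
Frobenius solution of a radial equation is an eigenvector of such a rotation.
Integral equations along paths on which the exponent is monotone are classical
\cite[Chapter 6]{Ol}, and they also underlie \cite{GG,FLN}. Successive
approximation combined with stationary phase has been used at crossings on the
real line by Assal, Fujii\'e and Higuchi \cite{AFH}, building on \cite{FMW}, and by
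Higuchi and Watanabe \cite{HW}. Our contribution is to combine these ideas so that
no matching is left to do. No result of the works cited is assumed below.

In \S\ref{s:red} we rescale the system and derive the two-point relation. In
\S\ref{s:sol} we construct two solutions and compute their Wronskian. In
\S\ref{s:res} these are used to express the resonance condition, and in
\S\ref{s:main} we prove Theorems \ref{main1} and \ref{main2}.

\section{Reduction to a system with one large parameter}\label{s:red}

Fix $\tn$, and let $|\arg E|<\pi/18$. Powers and logarithms take their principal
values. Put
\[
\kappa=E^{3/2}/h,\qquad \eta=|\kappa|^{-1}\ln|\kappa|,\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
We work in the sector
$\cS=\{\kappa;\ |\arg\kappa|<\pi/12,\ |\kappa|>R\}$, where $R$ is large and depends
only on $\tn$. For $u(t)=w(\sqrt E\,t)$, equation \eqref{radial} becomes
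\begin{equation}\label{sys}
u'=\Big(i\kappa(t^2-1)Z+\frac{\tn}{t}J\Big)u .
\end{equation}
Its solutions are holomorphic in $\C\,\setminus\,]-\infty,0]$ and form a
two-dimensional space. The system is trace-free, so the Wronskian
$\W(u,v)=u_1v_2-u_2v_1$ of two solutions is constant.

\begin{lem}\label{origin}
System \eqref{sys} has a solution $u^0(t)=t^{\tn}F(t)$, where
$F(t)=\sum_{n\ge0}c_nt^n$ is entire, $c_0\ne0$ and $Jc_n=(-1)^nc_n$. Every
solution which tends to $0$ along a ray ending at the origin is a multiple of
$u^0$. Moreover, $u^0$ is annihilated by the linear form
\begin{equation}\label{ell}
\ell(u)=u_1(i)-ie^{i\pi\tn}u_2(-i).
\end{equation}
\end{lem}

\begin{proof}
Take $c_0={}^t(1,-i)$, so that $Jc_0=c_0$, and $c_n=0$ for $n<0$. Then
\eqref{sys} amounts to
\[
(n+\tn-\tn J)\,c_n=i\kappa Z(c_{n-3}-c_{n-1}),\qquad n\ge1 .
\]
The matrix $J$ is Hermitian with eigenvalues $\pm1$. Hence the $c_n$ are uniquely
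determined and $|c_n|\le|\kappa|(|c_{n-3}|+|c_{n-1}|)/n$, so $F$ is entire. Since
$ZJ=-JZ$, induction gives $Jc_n=(-1)^nc_n$, that is $F(t)=JF(-t)$. In particular
$F_1(i)=iF_2(-i)$, and $(\pm i)^{\tn}=e^{\pm i\pi\tn/2}$ yields $\ell(u^0)=0$.
Finally, if $u\to0$ along a ray ending at the origin, the constant $\W(u,u^0)$
is zero.
\end{proof}

\section{Exact solutions along two paths}\label{s:sol}

Let $\omega=e^{-i\pi/4}$ and $\psi(t)=(t-1)^2+\frac13(t-1)^3$. Then
\[
\psi'(t)=t^2-1,\qquad \psi(1)=0,\qquad \psi(i)+\psi(-i)=\tfrac43 .
\]
Writing $u=e^{-i\kappa\psi}\,{}^t(p,q)$ turns \eqref{sys} into
\begin{equation}\label{pq}
p'=2i\kappa\psi'p+\frac{i\tn}{t}\,q,\qquad q'=-\frac{i\tn}{t}\,p .
\end{equation}
We solve this along two broken lines,
\[
\gamma_f:\ i\to1\to-i,\qquad\qquad \gamma_g:\ 1+\omega\infty\to1\to-i .
\]
Their first pieces together make up the half-line
$L=\{1+\omega x;\ x\ge-\sqrt2\}$, which starts at $i$.

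Parametrize either path as $t(x)$ by arc length, with $t(0)=1$. Then $t-1=xt'$ and
$t'^2=i\operatorname{sgn}x$. On both paths we have $|t|\ge c(1+|x|)$ with $c>0$,
$|t+1|\ge1$ and $|\arg(t+1)|\le\pi/4$. Therefore, for $\kappa\in\cS$,
\begin{equation}\label{mono}
\frac d{dx}\re\big(2i\kappa\psi(t(x))\big)=-2|x|\re\big(\kappa(t+1)\big)
\le-|\kappa||x| .
\end{equation}
Below, $\int^t$ denotes integration along the path from its initial point to $t$.

\begin{lem}\label{neumann}
For $\kappa\in\cS$ and for each of the two paths, \eqref{pq} has a solution which
satisfies, on that path,
\begin{equation}\label{volterra}
p(t)=i\tn\int^te^{2i\kappa(\psi(t)-\psi(s))}q(s)\,\frac{ds}s,\qquad
q(t)=1-i\tn\int^tp(s)\,\frac{ds}s .
\end{equation}
Its values there are holomorphic in $\kappa$, and $p=O(|\kappa|^{-1/2})$,
$q=1+O(\eta)$ uniformly on the path.
\end{lem}

\begin{proof}
Write the first equation as $p=Kq$, and the second one, after substitution, as
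$q=1+Tq$. For $y\le x$ we have
\[
\int_y^x|\sigma|\,d\sigma\ \ge\ \tfrac14(x-y)(|x|+|y|)\ \ge\
\tfrac14(x-y)\max(x-y,|x|).
\]
By \eqref{mono}, every bounded continuous function $q$ on the path thus satisfies
\[
|Kq(t(x))|\le C\|q\|_\infty\int_0^\infty e^{-|\kappa|\rho\max(\rho,|x|)/4}\,d\rho
\le C'\|q\|_\infty\min\big(|\kappa|^{-1/2},|\kappa x|^{-1}\big).
\]
Hence, in the supremum norm,
\[
\|T\|\le C''\int_0^\infty\min\big(|\kappa|^{-1/2},|\kappa x|^{-1}\big)
\frac{dx}{1+x}=O(\eta),
\]
as one sees by splitting the integral at $|\kappa|^{-1/2}$ and $1$. For large $R$
the series $q=\sum_{n\ge0}T^n1$ converges uniformly, and its terms are holomorphic
in $\kappa$. With $p=Kq$, the estimates follow. Differentiating \eqref{volterra}
gives \eqref{pq} along the path, and the solution extends to the cut plane because
the system is linear.
\end{proof}

We denote the resulting solutions of \eqref{sys} by
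\[
f=e^{-i\kappa\psi}\,{}^t(p_f,q_f),\qquad g=e^{-i\kappa\psi}\,{}^t(p_g,q_g).
\]
Note that $p_f(i)=0$ and $q_f(i)=1$.

\begin{lem}\label{wronskian}
For $\kappa\in\cS$,
\[
i\,\W(g,f)=\tau\,(1+O(\eta)),\qquad\text{where}\quad
\tau=\tn\,\omega\sqrt{\frac{\pi}{2\kappa}}
=\sqrt{\frac{\pi h}2}\,\tn\,e^{-i\pi/4}E^{-3/4}.
\]
\end{lem}

\begin{proof}
On $L$ we have $|e^{-2i\kappa\psi(1+\omega x)}|\le e^{-|\kappa|x^2/2}$, by
\eqref{mono}. Evaluating the Wronskian at $t=1$ and using Lemma \ref{neumann}, we
get
\[
\W(g,f)=p_g(1)q_f(1)-p_f(1)q_g(1)
=-i\tn\int_Le^{-2i\kappa\psi(t)}\,\frac{dt}t+O(\eta|\kappa|^{-1/2}).
\]
For $t=1+\omega x\in L$ one has $2i\psi(t)=2x^2+\frac23\omega x^3$, and Taylor's
formula gives
\[
\frac{e^{-2i\kappa\psi(t)}}t
=e^{-2\kappa x^2}\big(1-\omega x-\tfrac23\omega\kappa x^3\big)
+O\big((x^2+|\kappa|^2x^6)\,e^{-|\kappa|x^2/2}\big).
\]
The remainder contributes $O(|\kappa|^{-3/2})$. The main term may be integrated
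over $\R$ with an exponentially small error, and then its odd part drops out. So
the integral over $L$ equals $\omega\sqrt{\pi/(2\kappa)}+O(|\kappa|^{-3/2})$.
\end{proof}

\section{The resonance condition}\label{s:res}

We first check that the decay of $g$ along $\gamma_g$ carries over to the rays
which occur in \eqref{bc}.

\begin{lem}\label{decay}
Fix $\kappa\in\cS$ and $\theta\in\,]0,\pi/3[$. On the ray
$t=e^{-i\theta}r/\sqrt E$, the solution $g$ and all its derivatives are
$O(e^{-cr^3})$ as $r\to\infty$, for some $c>0$. Every solution which is not a
multiple of $g$ tends to infinity in norm on this ray.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\kappa$ and $\theta$. The map
$z=\kappa t^3$ sends the sector $-\pi<\arg\kappa+3\arg t<0$ conformally onto the
lower half-plane. On the given ray $\arg z=-3\theta$, while at the infinite end of
$\gamma_g$ we have $\arg z\to\arg\kappa-3\pi/4\in\,]-\pi,0[$. So a distant point
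$t$ of the ray can be joined to a point $t^*$ of $\gamma_g$ by the preimage of a
horizontal segment on which $|z|$ is comparable to $|\im z|$. This curve has
length $O(|t|)$.

Along it $\kappa t^2\,dt$ is real. The term $i\kappa t^2Z\,dt$ in \eqref{sys} is
therefore skew-Hermitian and does not change $|g|$, and the other coefficients are
bounded. By Lemma \ref{neumann},
\[
\ln|g(t)|=\ln|g(t^*)|+O(|t|)\le\im\big(\kappa\psi(t^*)\big)+O(|t|)
=\tfrac13\im(\kappa t^3)+O(|t|).
\]
Since $\im(\kappa t^3)=-r^3\sin(3\theta)/h$, this proves the decay of $g$. That of
the derivatives follows from \eqref{sys}. The last assertion follows from
$|\W(u,g)|\le|u||g|$.
\end{proof}

\begin{prop}\label{condition}
There is a holomorphic function $A(\kappa)=1+O(\eta)$ on $\cS$ such that, for
$\kappa\in\cS$, the energy $E$ is a $\tn$-resonance if and only if
\begin{equation}\label{exact}
\tau\,e^{4i\kappa/3-i\pi\tn}A(\kappa)=-1 .
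\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{origin} and \ref{decay}, $E$ is a $\tn$-resonance if and only if
$g\in\C u^0$. Since $f_1(i)=0$ and $q_f(-i)=1+O(\eta)\neq0$, we have
$\ell(f)\ne0$. The kernel of $\ell$ is thus one-dimensional, hence equal to
$\C u^0$, and the condition reads $\ell(g)=0$.

Evaluating $\W(g,f)$ at $t=i$ gives $g_1(i)=e^{i\kappa\psi(i)}\W(g,f)$, while
$g_2(-i)=e^{-i\kappa\psi(-i)}q_g(-i)$. So $\ell(g)=0$ means
\[
e^{4i\kappa/3}\,\W(g,f)=ie^{i\pi\tn}q_g(-i).
\]
This is \eqref{exact} with $A=i\,\W(g,f)/(\tau\,q_g(-i))$, and Lemmas
\ref{neumann} and \ref{wronskian} give the properties of $A$.
\end{proof}

For Theorem \ref{main2} we also have to return to the operator $P$. We do so by
reading the separation of variables of \cite{Ne} backwards.

\begin{prop}\label{lift}
If $\kappa\in\cS$ and $E$ is a $\tn$-resonance, then $E$ is an eigenvalue of
$P_\theta$ for every $\theta\in\,]0,\pi/3[$.
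\end{prop}

\begin{proof}
The semiclassical Fourier transform takes $P_\theta$ to
$\hat P_\theta=e^{-2i\theta}|\xi|^2-he^{i\theta}V(D_\xi)$. Write
$\xi=r(\cos\varphi,\sin\varphi)$ and
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
$V(D_\xi)=e^{i\varphi J}(ZD_r+r^{-1}XD_\varphi)$. Put
$M=r^{-1/2}e^{i\varphi(J/2-\tn)}$. Since $J$ anticommutes with $Z$ and $X$, and
$XJ=-iZ$, every function $v(r)$ satisfies
\[
V(D_\xi)Mv=M\big(ZD_r-\tn r^{-1}X\big)v .
\]
Taking $v(r)=w(e^{-i\theta}r)$, where $w\neq0$ solves \eqref{radial}, \eqref{bc},
we obtain $\hat P_\theta Mv=EMv$ for $\xi\ne0$. By Lemma \ref{origin},
$v=r^{\tn}\sum d_nr^n$ with $Jd_n=(-1)^nd_n$. With $\zeta=\xi_1-i\xi_2$, this gives
\[
Mv=\zeta^{\tn-1/2}\sum_{j\ge0}|\xi|^{2j}\,(d_{2j}+\zeta\,d_{2j+1}),
\]
which is smooth on $\R^2$. By Lemma \ref{decay} it is a Schwartz function. Its
inverse Fourier transform is the required eigenfunction.
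\end{proof}

\section{Proof of the theorems}\label{s:main}

\subsection{The action and the quantization condition}
It remains to recognize the exponent in \eqref{exact} as the action. For $E>0$,
the substitution $r=\sqrt E\,t$ gives $S_{01}=iE^{3/2}I(\tn/\kappa)$, where
\[
I(\mu)=\int_{t_0(\mu)}^{t_1(\mu)}\sqrt{(t-t^3)^2-\mu^2}\;\frac{dt}t
\]
and $t_0(v)$, $t_1(v)$ are the local inverses of $v=t-t^3$ with $t_0(0)=0$,
$t_1(0)=1$. The next lemma therefore provides the analytic continuation of
$S_{01}$ and proves \eqref{action}.

\begin{lem}\label{I}
The function $I$ extends holomorphically to small $\mu$ with $\re\mu>0$, and there
$I(\mu)=\frac23-\frac\pi2\mu+O(|\mu^2\ln\mu|)$.
\end{lem}

\begin{proof}
Fix $\beta>0$ so small that $G(v)=t_0'/t_0-t_1'/t_1-1/v$ is holomorphic in a
neighborhood of $\{|v|\le\beta\}$. For $0<\mu<\beta$, using $v$ as variable near
both endpoints,
\[
I(\mu)=\int_{t_0(\beta)}^{t_1(\beta)}\!\sqrt{(t-t^3)^2-\mu^2}\,\frac{dt}t
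+\int_\mu^\beta\!\sqrt{v^2-\mu^2}\,\frac{dv}v
+\int_\mu^\beta\! v\sqrt{1-\mu^2/v^2}\;G(v)\,dv .
\]
The first term is holomorphic in $\mu^2$ near $0$. The second equals
\[
\sqrt{\beta^2-\mu^2}-\mu\arccos(\mu/\beta)=\beta-\tfrac\pi2\mu+O(\mu^2).
\]
The third becomes holomorphic for $\re\mu>0$, $|\mu|<\beta$ if we integrate along
$v=\mu^{1-s}\beta^s$, $0\le s\le1$. On this curve $|\mu/v|\le1$, so that
$|\sqrt{1-\mu^2/v^2}-1|\le|\mu/v|^2$, and $\int|dv/v|=|\ln(\beta/\mu)|$. The third
term is thus $\int_0^\beta vG(v)\,dv+O(|\mu^2\ln\mu|)$. This gives the expansion up
to its constant term, which is $I(0+)=\int_0^1(1-t^2)\,dt=\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\epsilon=E_0/6$. If $|E-E_0|<\epsilon$ and $h$ is small, then
$\kappa\in\cS$ and $\eta=O(h|\ln h|)$. By \eqref{action},
\[
e^{2S_{01}/h}=e^{4i\kappa/3-i\pi\tn}B,\qquad B=1+O(h|\ln h|),
\]
with $B$ holomorphic in $E$. So \eqref{exact} is equivalent to
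$\tau e^{2S_{01}/h}=-B/A$, which is \eqref{BS} with $\delta=1-B/A$.
\end{proof}

\subsection{The lattice of resonances}

\begin{proof}[Proof of Theorem \ref{main2}]
As only finitely many $\tn$ occur, we may fix one of them. Taking logarithms, we
see that \eqref{exact} holds if and only if, for some $k\in\Z$,
\begin{equation}\label{log}
\kappa=\lambda_{k\tn}-\frac{3i}8\ln\frac{2\kappa}{\pi\tn^2}
+\frac{3i}4\ln A(\kappa),\qquad
\lambda_{k\tn}=\frac{3\pi}4\Big(2k+\tn+\frac54\Big).
\end{equation}
For $k\in\N$ put $\kappa_k=\Lambda_{k\tn}(h)/h
=\lambda_{k\tn}-\frac{3i}8\ln\frac{2\lambda_{k\tn}}{\pi\tn^2}$. Then \eqref{log}
reads
\begin{equation}\label{fixed}
\kappa-\kappa_k=-\frac{3i}8\ln\frac{\kappa}{\lambda_{k\tn}}
+\frac{3i}4\ln A(\kappa).
\end{equation}
If $\lambda_{k\tn}$ is comparable to $1/h$ and
$\kappa=\lambda_{k\tn}+O(|\ln h|)$, the right-hand side of \eqref{fixed} is
$O(h|\ln h|)$.

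Let $a<\lambda_{k\tn}h<b$. For small $h$, the disc $|\kappa-\kappa_k|\le1$ lies in
$\cS$ and this bound holds on it. By Rouch\'e's theorem, \eqref{fixed} has a
solution $\kappa$ in the disc, and then $\kappa-\kappa_k=O(h|\ln h|)$. By
Propositions \ref{condition} and \ref{lift}, $E=(h\kappa)^{2/3}$ is a resonance of
$P$, and it satisfies \eqref{lattice}.

Conversely, let $E$ be a $\tn$-resonance in the stated region. Then
$\kappa\in\cS$, and $|\kappa|$ is comparable to $1/h$. Equation \eqref{log} holds
for some $k$, and it shows that $\kappa=\lambda_{k\tn}+O(|\ln h|)$. Hence
$\lambda_{k\tn}$ is positive and comparable to $1/h$, and \eqref{fixed} gives
\eqref{lattice}.
\end{proof}

\end{document}
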